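\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newenvironment{Proofc}[1]{\smallskip\par\noindent\textsc{#1}\quad}{\hfill$\Box$\bigskip\par}
\newenvironment{Remc}[1]{\smallskip\par\noindent\textsc{#1}\quad}{\smallskip\par}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\Fo}{\overline F}
\newcommand{\Ho}{\overline H}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Weighted Hessian estimates for Bellman equations with an application to the optimal rate of convergence in periodic homogenization}
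\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We estimate the oscillation of the Hessian of a solution to a uniformly elliptic Bellman equation, in the mean with respect to the Green measure of an arbitrary feedback control. In this mean the Hessian behaves like a Lipschitz function, up to a small fraction of the loss incurred by the control.

We deduce that periodic homogenization of Bellman equations with Lipschitz coefficients takes place at the rate $O(\e)$, in the whole space and for the Dirichlet problem. No further regularity of the operator or of the effective solution is required. The rate previously known in this generality was $O(\e^\theta)$, where $\theta$ is the Evans--Krylov exponent. For $\beta$-H\"older coefficients we obtain the rate $O(\e^\beta)$, and we show that this exponent is optimal for every $\beta\in(0,1]$.
\end{abstract}

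\begin{description}
\item[MSC 2020:] 35B27, 35B45, 35J60, 49L25.
\item[Keywords:] Hamilton--Jacobi--Bellman equations, periodic homogenization, optimal rate of convergence, Green measures, good-$\lambda$ inequalities.
\end{description}

\section{Introduction}\label{intro}

The subject of this paper is the size of the error in the periodic homogenization of uniformly elliptic Bellman equations. We determine its optimal order by means of a weighted estimate for the Hessian of the effective solution.

\vskip2mm
The model {\it homogenization problem} is
\begin{equation}\label{i1}
u^\e+H\left(x,\frac x\e,Du^\e,D^2u^\e\right)=0\qquad\text{in }\R^n,
\end{equation}
where
\begin{equation}\label{H}
H(x,y,p,X)=\max_{\alpha\in A}\left\{-\tr(a(x,y,\alpha)X)-f(x,y,\alpha)\cdot p-\ell(x,y,\alpha)\right\}.
\end{equation}
The coefficients are bounded, Lipschitz continuous in $(x,y)$ and periodic in $y$, and $a$ is uniformly positive definite. In terms of stochastic control, $u^\e(x)$ is the least expected cost $\E\int_0^\infty e^{-s}\ell(x_s,x_s/\e,\alpha_s)\,ds$ for the dynamics
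\[
dx_s=f(x_s,x_s/\e,\alpha_s)\,ds+\sqrt{2a(x_s,x_s/\e,\alpha_s)}\,dW_s,\qquad x_0=x.
\]
By a theorem of Evans~\cite{Ev92}, $u^\e$ tends to the solution $u$ of an {\it effective} equation $u+\Ho(x,Du,D^2u)=0$. The operator $\Ho$ is defined through an ergodic problem on the torus.

For linear equations with smooth data, two-scale expansions give $\|u^\e-u\|_\infty=O(\e)$ (see~\cite{BLP}), and Guo, Tran and Yu~\cite{GTY} showed that this order is optimal. Such expansions involve at least three derivatives of $u$. For a Bellman equation, the Evans--Krylov theory only provides $u\in C^{2,\theta}$, with a small exponent $\theta$ depending on the dimension and on the ellipticity. From this regularity, Camilli and Marchi~\cite{CM09} derived the rate $\e^{2\theta/(2+\theta)}$. Marchi~\cite{M14} then proved that the correctors depend in a Lipschitz way on their parameters, and deduced (\cite[Theorem 3.1]{M14})
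\begin{equation}\label{old}
\|u^\e-u\|_\infty\le C\e^\theta.
\end{equation}
This gives the order $\e$ only when $u$ is known to be of class $C^{2,1}$. Such regularity may fail even for the Poisson equation with a Lipschitz right hand side.

To our knowledge, \eqref{old} has remained the best estimate for general operators~\eqref{H}. Kim and Lee~\cite{KL} obtained expansions of higher order for concave operators that are smooth in all their arguments, which a maximum such as~\eqref{H} usually is not. Without convexity, Caffarelli and Souganidis~\cite{CS10} proved an algebraic rate with an unspecified exponent, and Sprekeler and Tran~\cite{ST} recently gave a quantitative result for Bellman and Isaacs equations under a Cordes condition. For $k$-Hessian equations, Jin, Li, Tran and Tu~\cite{JLTT} obtain sharp rates, and their order $\e$ assumes $u\in C^{2,1}$. In the nonlocal result of Ciomaga, Rodr\'iguez-Paredes and Topp~\cite{CRT}, the exponent is again limited by that of the regularity theory.

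\vskip2mm
We shall prove that, under the same hypotheses as in~\cite{M14},
\[
\|u^\e-u\|_\infty\le C\e.
\]
More generally, if the coefficients are only $\beta$-H\"older continuous, with $0<\beta\le1$, the error is at most $C\e^\beta$. The same bound holds for the Dirichlet problem in a bounded domain, with or without the zeroth order term (Theorem~\ref{thm:hom}). An example in the whole space shows that the exponent cannot be increased for any $\beta$.

The local error of the two-scale expansion is of the size of the oscillation of $D^2u$ on a ball of radius $\e$. Estimate~\eqref{old} corresponds to taking the supremum of this quantity. We integrate it instead against the Green measure of a controlled diffusion, and we show that the integral is $O(\e)$ plus an arbitrarily small multiple of the loss of the control (Theorem~\ref{thm:w}). In the final comparison this loss is either negligible or has a favourable sign.

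Several ingredients come from earlier work. The dependence of the correctors on the parameters is taken from~\cite{M14}. The use of sums of squares of second differences as subsolutions belongs to the Evans--Krylov theory (see~\cite[Section 17.4]{GT}), and integrating such inequalities against a Green measure is in the spirit of Evans' adjoint method~\cite{Ev10}. The doubling and $A_\infty$ properties of Green measures are due to Fabes and Stroock~\cite{FS}. Lin's estimate~\cite{Lin} was applied to the derivatives of a solution in~\cite{CS10,ASS}. The iteration on level sets follows the scheme of Caffarelli and Peral~\cite{CP}. Our contribution is the weighted estimate, obtained through Lemmas~\ref{lem:mid} and~\ref{lem:small}, and its application to homogenization.

\vskip2mm
After the notations below, Section~\ref{sect:w} proves the weighted estimate in a setting where periodicity plays no role. Section~\ref{sect:rate} contains the rate of convergence and the example.

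\vskip5mm
\textbf{Notations: } Vectors and matrices carry the Euclidean norm, and $e_1,\dots,e_n$ is the canonical basis of $\R^n$. We write $B(x,r)$ for an open ball, $|E|$ for the Lebesgue measure of a set $E$, $[\,\cdot\,]_{\theta,E}$ for the H\"older seminorm on $E$, and $\wedge$, $\vee$ for minimum and maximum. Functions in $C^{2,\theta}(\R^n)$ are bounded together with their first and second derivatives.

Given $0<\nu\le K$, the Pucci operators $\cP^+(X)$ and $\cP^-(X)$ are the maximum and the minimum of $\tr(aX)$ over $\nu I\le a\le KI$. An operator $\cF$ is called {\it elliptic} if
\[
\cP^-(X-Y)\le\cF(x,p,X)-\cF(x,p,Y)\le\cP^+(X-Y).
\]
We write $q\in\cS(k)$ if $\cP^-(D^2q)\le k$ and $\cP^+(D^2q)\ge-k$ in the viscosity sense. Finally, $\cE:=\{e_i+e_j\mid 1\le i\le j\le n\}$. This set consists of at most $n^2$ vectors of $\Z^n$ of length at most $2$, and there is $c_0=c_0(n)>0$ such that $\sum_{e\in\cE}(Xe\cdot e)^2\ge c_0^2|X|^2$ for every symmetric matrix $X$.

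\section{Weighted estimates for the oscillation of the Hessian}\label{sect:w}

In this Section we bound the integral of the oscillation of $D^2w$ at scale $\e$, where $w$ solves a concave elliptic equation.

We first state two known results. An operator $\cF(x,p,X)$ is said to belong to $\cC_\theta(N,k)$ if it is elliptic, concave in $(p,X)$, $K$-Lipschitz in $p$, and
\[
|\cF(x,0,0)|\le Nk,\qquad|\cF(x,p,X)-\cF(x',p,X)|\le N(k+|p|+|X|)|x-x'|^\theta.
\]
There exist $\theta_0,\eta\in(0,1)$, depending only on $n,\nu,K$, with the following properties.
\begin{itemize}
\item[(R1)] (\cite{Sa88}; see also~\cite[Chapters 6 and 8]{CC}.) Let $\theta\in(0,\theta_0)$, $\lambda\in[0,1]$ and $\cF\in\cC_\theta(N,k)$. A classical solution of $\lambda\phi=\cF(x,D\phi,D^2\phi)$ in $B(0,1)$ satisfies
\[
\|\phi\|_{C^{2,\theta}(B(0,1/2))}\le C(n,\nu,K,N,\theta)\left(\|\phi\|_{L^\infty(B(0,1))}+k\right).
\]
\item[(R2)] (\cite{Lin}, \cite[Chapter 7]{CC}, \cite[Proposition 3.1]{ASS}.) Let $q$ be of class $C^1$ in $B(x_1,\rho)$, with $q\in\cS(k)$ and $|q|\le k\rho^2$, and let $T\ge1$. For all $x\in B(x_1,\rho/2)$ outside a set of measure at most $C(n,\nu,K)T^{-\eta}\rho^n$,
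\[
|q(z)-q(x)-Dq(x)\cdot(z-x)|\le Tk|z-x|^2\qquad\forall z\in B(x_1,\rho).
\]
\end{itemize}

Fix an open set $\Omega\subset\R^n$ and numbers $\theta\in(0,\theta_0)$, $N\ge1$, $\Lambda\ge1$, $\e\in(0,1)$. Put $d(x):=1\wedge\operatorname{dist}(x,\R^n\setminus\Omega)$, so that $d\equiv1$ if $\Omega=\R^n$. For $w\in C^{2,\theta}(\R^n)$ and $r\ge0$, define
\begin{equation}\label{M}
o(x,s):=\max_{|z-x|\le s}|D^2w(z)-D^2w(x)|,\qquad M(x,r):=\Lambda\vee\sup_{s>r}\frac{o(x,s)}s.
\end{equation}
The value $M(x,0)$ may be infinite. We denote by $P_x$ the second order Taylor polynomial of $w$ at $x$. Our assumptions are the following.
\begin{itemize}
\item[(A1)] $\|w\|_{C^{2,\theta}(\R^n)}\le N$ and $F_0(x,D^2w)=0$ in $\Omega$, where $F_0$ is elliptic, concave in $X$, and
\[
|F_0(x,X)-F_0(x',X)|\le N(1+|X|)\left(|x-x'|^\theta\wedge\Lambda|x-x'|\right).
\]
\item[(A2)] The operator $\cL\phi=\tr(a_0D^2\phi)+f_0\cdot D\phi$ has continuous coefficients with $\nu I\le a_0\le KI$ and $|f_0|\le K$, and $G$ is a finite nonnegative Borel measure on $\Omega$ such that
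\[
\int(\cL\zeta-\zeta)\,dG\le0\qquad\text{for every nonnegative }\zeta\in C^2_c(\Omega).
\]
\item[(A3)] There is a bounded continuous function $g\ge0$ on $\Omega$ and, for each $e\in\cE$ and each positive integer multiple $h$ of $\e$, a function $\psi_{e,h}\in C^2(\R^n)$ such that, whenever $B(x,2h)\Subset\Omega$,
\begin{align}
|\psi_{e,h}(x)-D^2w(x)e\cdot e|&\le NhM(x,h),\label{A3a}\\
h^2\cL\psi_{e,h}(x)&\ge-2g(x)-N\Lambda h-N\e\sup_{|z-x|\le2h}M(z,\e).\label{A3b}
\end{align}
\end{itemize}
In Section~\ref{sect:rate}, $\cL$ and $G$ will be the generator and the Green measure of a feedback control, $g$ its loss, and $\psi_{e,h}$ the second differences of an approximate solution. Throughout the present Section, $C,C_1,C_2,\dots$ depend only on $n,\nu,K,N,\theta$. In particular, they are independent of $\e$, $\Lambda$ and the modulus of continuity of the coefficients of $\cL$. Any further dependence is indicated.

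The next two Propositions gather the basic properties of $M$ and of $G$. Their proofs are postponed to the end of the Section.

\begin{Proposition}\label{prp:M}
Assume (A1) and let $r>0$.
\begin{itemize}
\item[(i)] $M(x,r)$ is nonincreasing in $r$, $rM(x,r)$ is nondecreasing in $r$, and $M(x,r)\le\Lambda+Nr^{\theta-1}$.
\item[(ii)] If $|x-x'|\le\kappa r$, then $M(x',r)\le2(1+\kappa)M(x,r)$.
\item[(iii)] If $B(x,r)\subset\Omega$ and $r\le1$, then
\[
r^\theta[D^2w]_{\theta,B(x,r/2)}\le C\left(r^{-2}\|w-P_x\|_{L^\infty(B(x,r))}+\Lambda r\right)\le CrM(x,r).
\]
\item[(iv)] If $B(x,r)\subset\Omega$ and $0<s\le r\le1$, then $sM(x,s)\le C(s/r)^\theta\,rM(x,r)$.
\end{itemize}
\end{Proposition}

\begin{Proposition}\label{prp:G}
Assume (A2). Let $B(z,R)\Subset\Omega$, $R\le1$ and $\kappa\in(0,1/2)$. There are positive constants $C_\kappa,c_\kappa$, depending only on $n,\nu,K,\kappa$, such that the following hold.
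\begin{itemize}
\item[(i)] $G(B(z,R/2))\le C_\kappa G(B(z,\kappa R))$.
\item[(ii)] $G(E)\le CR^{-1}|E|^{1/n}G(B(z,R/2))$ for every Borel set $E\subset B(z,R/4)$.
\item[(iii)] Let $\phi\in C^2(\R^n)$ and $m$ be nonnegative functions with $\phi\ge1$ in $B(z,\kappa R)$ and $\cL\phi\le m$ in $B(z,R)$. Then
\[
c_\kappa G\left(B(z,R/2)\cap\{\phi<c_\kappa\}\right)\le R^2\int_{B(z,R)}m\,dG.
\]
\end{itemize}
\end{Proposition}

We can now state the weighted estimate. It should be compared with the pointwise bound $\e M(x,\e)\le\e\Lambda+N\e^\theta$.

\begin{Theorem}\label{thm:w}
Assume (A1)--(A3). For every $\omega\in(0,1)$ there is a constant $C_\omega$, depending only on $n,\nu,K,N,\theta,\omega$, such that
\[
\int_\Omega\e M(x,\e)\,dG\le C_\omega\,\e\Lambda\int_\Omega d^{\,\theta-1}\,dG+\omega\int_\Omega g\,dG.
\]
\end{Theorem}

\begin{Proofc}{Proof of Theorem~\ref{thm:w}}
We shall show that, as the scale decreases, $M$ grows by a factor $J$ only on a set of relative $G$-measure $O(J^{-2})$, unless $g$ is large. Consider $x_0$, $r$ and $t$ such that
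\begin{equation}\label{ball}
B(x_0,r)\Subset\Omega,\qquad r\le1,\qquad t\ge M(x_0,r),
\end{equation}
and write $B_\rho:=B(x_0,\rho)$. For $\delta\in(0,1)$ we introduce the smallness condition
\begin{equation}\label{small}
\e\le\delta r,\qquad\Lambda\le\delta t,\qquad\int_{B_r}g\,dG\le\delta rt\,G(B_{r/2}).
\end{equation}
The first Lemma deals with the scales between $\sigma r$ and $r$. It is essential that its constant $C$ does not depend on $\sigma$.

\begin{Lemma}\label{lem:mid}
For every $\sigma\in(0,1)$ there is $\delta\in(0,1)$, depending only on $\sigma$ and $n,\nu,K,N,\theta$, such that \eqref{ball} and~\eqref{small} imply
\[
G\left(\{x\in B_{r/16}\mid M(x,\sigma r)>Jt\}\right)\le CJ^{-2}G(B_{r/2})\qquad\forall J\ge J_0:=2000.
\]
\end{Lemma}

\begin{Proofc}{Proof of Lemma~\ref{lem:mid}}
Set $\tau:=\kappa_2\sigma$, where $\kappa_2\in(0,1/8)$ will be chosen below in terms of $n,\nu,K,N,\theta$. The constants occurring before that choice do not depend on $\kappa_2$. We require $\delta\le\tau$, and we fix an integer multiple $h$ of $\e$ with $\tau r/2\le h\le\tau r$.

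{\it Step 1: an energy inequality.} Proposition~\ref{prp:M} gives
\begin{equation}\label{dec}
sM(x,s)\le C(s/r)^\theta rt\qquad\forall x\in B_{3r/4},\ s\in(0,r/4].
\end{equation}
By~\eqref{A3a}, \eqref{dec} and $o(x_0,r)\le rt$, there is $C_1$ such that the functions
\[
\psi_e:=\psi_{e,h}-D^2w(x_0)e\cdot e+C_1rt
\]
satisfy $0\le\psi_e\le2C_1rt$ in $B_{r/2}$. By~\eqref{A3b}, \eqref{small} and~\eqref{dec}, they also satisfy
\[
\cL\psi_e\ge-k\quad\text{in }B_{r/2},\qquad k:=h^{-2}\left(2g+C\delta^\theta rt\right).
\]
Using~\eqref{small} again and taking $\delta$ small in terms of $\tau$, we have
\begin{equation}\label{k}
\int_{B_{r/2}}k\,dG\le C\tau^{-2}\delta^\theta\,\frac tr\,G(B_{r/2})\le\frac tr\,G(B_{r/2}).
\end{equation}
Define $\Phi:=\sum_{e\in\cE}\psi_e^2$ and $m:=\cL\Phi+4n^2C_1rt\,k$. Since
\[
\cL\Phi=2\sum_e\left(\psi_e\cL\psi_e+a_0D\psi_e\cdot D\psi_e\right),
\]
we have $m\ge2\nu\sum_e|D\psi_e|^2$ in $B_{r/2}$. Hence, in this ball, $m\ge0$, $\Phi\le Cr^2t^2$ and $|D\Phi|\le Crt\sqrt m$. Take $\chi\in C_c^\infty(B_{r/2})$ with $0\le\chi\le1$, $\chi=1$ in $B_{r/4}$ and $r|D\chi|+r^2|D^2\chi|\le C$. In $B_{r/2}$,
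\[
\cL(\chi^2\Phi)-\chi^2\Phi\ge\chi^2m-Crt\,k-Ct\chi\sqrt m-Ct^2\ge\tfrac12\chi^2m-Crt\,k-Ct^2.
\]
Therefore (A2) and~\eqref{k} yield
\begin{equation}\label{energy}
\int_{B_{r/4}}m\,dG\le Ct^2G(B_{r/2}).
\end{equation}
For a fixed $x\in B_{r/2}$, let
\[
\Phi_x:=\sum_e(\psi_e-\psi_e(x))^2=\Phi-2\sum_e\psi_e(x)\psi_e+\Phi(x).
\]
Since $0\le\psi_e(x)\le2C_1rt$ and $\cL\psi_e\ge-k$, we have
\begin{equation}\label{Phix}
\cL\Phi_x\le m\qquad\text{in }B_{r/2}.
\end{equation}

{\it Step 2: a large oscillation requires energy.} Let $x\in B_{r/16}$ satisfy $M(x,\sigma r)>Jt$. As $Jt\ge\Lambda$ and $o(x,\cdot)$ is bounded and continuous, there is a largest $s$ with $o(x,s)\ge Jts$. It satisfies
\[
s>\sigma r,\qquad o(x,s)=Jts,\qquad M(x,s)=Jt.
\]
Moreover $Jts\le(r\vee s)M(x,r)\le4t(r\vee s)$. Hence $s\le4r/J$ and $B(x,50s)\subset B_{r/4}$. Choose $z$ with $|z-x|\le s$ and $|D^2w(z)-D^2w(x)|=Jts$.

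Let $\xi\in\{x,z\}$, $\kappa\in[\kappa_2,1]$ and $\xi'\in B(\xi,\kappa s)$. Since $h\le\kappa s$, inequality~\eqref{A3a} and Proposition~\ref{prp:M} give
\[
|\psi_{e,h}(\xi')-D^2w(\xi)e\cdot e|\le C\kappa sM(\xi,\kappa s)\le C\kappa^\theta sM(\xi,s)\le C_2\kappa^\theta Jts.
\]
Consequently,
\begin{align*}
\Phi_x^{1/2}&\ge(c_0-2nC_2\kappa^\theta)Jts&&\text{in }B(z,\kappa s),\\
\Phi_x^{1/2}&\le2nC_2\kappa^\theta Jts&&\text{in }B(x,\kappa s).
\end{align*}
Fix $\kappa_1\in(0,1/8)$ with $2nC_2\kappa_1^\theta\le c_0/2$. Then fix $\kappa_2\in(0,\kappa_1)$ with $(4nC_2\kappa_2^\theta/c_0)^2<c_{\kappa_1/4}$, where $c_{\kappa_1/4}$ comes from Proposition~\ref{prp:G}. The function $\phi:=(c_0Jts/2)^{-2}\Phi_x$ is at least $1$ in $B(z,\kappa_1s)$, and it is smaller than $c_{\kappa_1/4}$ in $B(x,\kappa_2s)\subset B(z,2s)$. We apply Proposition~\ref{prp:G}-$(i)$ in $B(x,50s)$ and, in view of~\eqref{Phix}, Proposition~\ref{prp:G}-$(iii)$ in $B(z,4s)$. This gives
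\[
G(B(x,25s))\le CG(B(x,\kappa_2s))\le\frac C{J^2t^2}\int_{B(x,5s)}m\,dG.
\]
By Vitali's lemma, there is a countable disjoint subfamily of the balls $B(x,5s)$ such that the corresponding balls $B(x,25s)$ cover the set in the statement. Summing over this subfamily and using~\eqref{energy} proves the Lemma.
\end{Proofc}

The errors in~\eqref{A3b} prevent us from letting $\sigma\to0$ with $\delta$ fixed. The second Lemma shows that the scales below $\sigma r$ matter only on a set of small Lebesgue measure.

\begin{Lemma}\label{lem:small}
There is $C_3\ge1$ with the following property. For every $\kappa\in(0,1)$ there are $\sigma,\delta\in(0,1)$, depending only on $\kappa$ and $n,\nu,K,N,\theta$, such that \eqref{ball} and $\Lambda\le\delta t$ imply
\[
\left|\{x\in B_{r/16}\mid M(x,0)>C_3(M(x,\sigma r)+t)\}\right|\le\kappa r^n.
\]
\end{Lemma}

\begin{Proofc}{Proof of Lemma~\ref{lem:small}}
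Only (A1) is used here.

{\it Step 1: solutions close to a cubic polynomial.} Let $B(x_1,s)\subset\Omega$ with $s\le1$, let $P$ be a polynomial of degree at most $3$, and let
\begin{equation}\label{excess}
\mu\ge\Lambda+s^{-1}\|D^2w-D^2P\|_{L^\infty(B(x_1,s))}.
\end{equation}
We claim that, for a suitable $C_3$ and every $T\ge1$,
\begin{equation}\label{flat}
\left|\{x\in B(x_1,s/4)\mid M(x,0)>C_3(M(x,s)+T\mu)\}\right|\le CT^{-\eta}s^n.
\end{equation}
We may assume $DP(x_1)=Dw(x_1)$. Fix $i\in\{1,\dots,n\}$ and $x\in B(x_1,s/2)$, and let $Y$ be the constant matrix $\partial_iD^2P$. By (A1) and~\eqref{excess}, for $|\tau|\le s/2$,
\begin{equation}\label{two}
|F_0(x,D^2w(x+\tau e_i))|\le C\Lambda|\tau|,\qquad|D^2w(x+\tau e_i)-D^2w(x)-\tau Y|\le2s\mu.
\end{equation}
Thus the concave function $\varphi(\tau):=F_0(x,D^2w(x)+\tau Y)$ satisfies $\varphi(0)=0$ and $|\varphi(\pm s/2)|\le Cs\mu$. For $0<\tau<s/2$, concavity places $\varphi(\tau)/\tau$ between $2\varphi(s/2)/s$ and $-2\varphi(-s/2)/s$. Hence $|\varphi(\tau)|\le C\mu\tau$, and
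\[
\left|F_0(x,D^2w(x+\tau e_i))-F_0(x,D^2w(x)+\tau Y)\right|\le C\mu\tau.
\]
The two matrices in this formula differ by $\tau D^2q_\tau(x)$, where
\[
q_\tau:=\tau^{-1}\left[(w-P)(\cdot+\tau e_i)-(w-P)\right].
\]
By ellipticity, $q_\tau\in\cS(C\mu)$ in $B(x_1,s/2)$. Letting $\tau\to0$, we obtain $\partial_i(w-P)\in\cS(C\mu)$ in the same ball, where also $|\partial_i(w-P)|\le\mu s^2$.

The second inequality in~\eqref{two}, with $x=x_1$ and $\tau=s/2$, gives $|D^3P|\le C(M(x_1,s)+\mu)$. Also, $M(x_1,s)\le4M(x,s)$ for $x\in B(x_1,s)$. We apply (R2) to each $\partial_i(w-P)$ and integrate along segments. For all $x\in B(x_1,s/4)$ outside a set of measure $CT^{-\eta}s^n$, we get
\[
|w(z)-P_x(z)|\le C(M(x,s)+T\mu)|z-x|^3\qquad\forall z\in B(x,s/4).
\]
At these points, Proposition~\ref{prp:M}-$(iii)$ in $B(x,2\rho)$ yields $o(x,\rho)\le C(M(x,s)+T\mu)\rho$ for every $\rho\le s/8$. Since $M(x,s/8)\le8M(x,s)$, claim~\eqref{flat} follows.

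{\it Step 2: compactness.} Suppose that, for some $\kappa$, the conclusion fails with $\sigma=\delta=1/j$ for each $j\ge2$. Let $w_j,\Lambda_j,M_j,x_j,r_j,t_j$ be the corresponding data. The operator and the open set may also vary with $j$, while $n,\nu,K,N,\theta$ are fixed. Let $P^j$ be the second order Taylor polynomial of $w_j$ at $x_j$, and set
\[
\hat w_j(x):=\frac{(w_j-P^j)(x_j+r_jx)}{t_jr_j^3},\qquad\hat M_j(x,s):=\frac{M_j(x_j+r_jx,r_js)}{t_j}.
\]
Our assumption reads
\begin{equation}\label{contra}
\left|\{x\in B(0,1/16)\mid\hat M_j(x,0)>C_3(\hat M_j(x,1/j)+1)\}\right|>\kappa.
\end{equation}
By a change of variables, Step 1 holds on balls contained in $B(0,1)$ with $w,M,\Lambda$ replaced by $\hat w_j,\hat M_j,\Lambda_j/t_j$. Note that $\Lambda_j/t_j\le1/j$. By Proposition~\ref{prp:M}-$(iii)$, the $\hat w_j$ are bounded in $C^{2,\theta}(B(0,1/2))$. We pass to a subsequence which converges to some $\hat w$ in the $C^2$ norm of this ball.

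Apply~\eqref{flat} in $B(0,1)$ with $P=0$ and $\mu=2$. Since $\hat M_j(\cdot,1)\le4$ there, we obtain
\[
\left|\{x\in B(0,1/4)\mid\hat M_j(x,0)>C_3(4+2T)\}\right|\le CT^{-\eta}\qquad\forall T\ge1.
\]
By Fatou's lemma, $\Gamma(x):=\liminf_j\hat M_j(x,0)$ is finite for almost every $x\in B(0,1/4)$. At such a point, $|D^2\hat w(z)-D^2\hat w(x)|\le\Gamma(x)|z-x|$ for all $z\in B(0,1/2)$. Stepanov's theorem~\cite[3.1.9]{Fe} then shows that $D^2\hat w$ is differentiable almost everywhere in $B(0,1/4)$. At a point $\xi$ of differentiability the third derivatives are symmetric, so the third order Taylor polynomial $P$ of $\hat w$ satisfies
\[
s^{-1}\|D^2\hat w-D^2P\|_{L^\infty(B(\xi,s))}\to0\qquad\text{as }s\to0.
\]

Fix $T\ge1$. Vitali's covering theorem provides finitely many disjoint balls $B(\xi_l,s_l/4)\subset B(0,1/16)$, which cover $B(0,1/16)$ up to a set of measure $\kappa/2$, and polynomials $P_l$ of degree at most $3$ with
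\[
s_l^{-1}\|D^2\hat w-D^2P_l\|_{L^\infty(B(\xi_l,s_l))}\le\frac1{2T}.
\]
For large $j$ we have $1/j\le\min_ls_l$, and \eqref{excess} holds for $\hat w_j$ in every $B(\xi_l,s_l)$ with $\mu=1/T$. By~\eqref{flat}, the measure in~\eqref{contra} is then at most
\[
\frac\kappa2+CT^{-\eta}\sum_ls_l^n\le\frac\kappa2+CT^{-\eta}.
\]
For $T$ large this contradicts~\eqref{contra}.
\end{Proofc}

We return to the proof of Theorem~\ref{thm:w}. Given $J\ge2C_3J_0$, take $\sigma$ from Lemma~\ref{lem:small} with $\kappa=J^{-2n}$, and let $\delta=\delta(J)$ be admissible in both Lemmas. A point of $B_{r/16}$ where $M(x,0)>Jt$ either satisfies $M(x,\sigma r)>Jt/(2C_3)$ or belongs to the exceptional set of Lemma~\ref{lem:small}. We estimate the first set by Lemma~\ref{lem:mid} and the second by Proposition~\ref{prp:G}-$(ii)$. Thus \eqref{ball} and~\eqref{small} imply
\begin{equation}\label{good}
G\left(\{x\in B_{r/16}\mid M(x,0)>Jt\}\right)\le CJ^{-2}G(B_{r/2}),
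\end{equation}
with $C$ independent of $J$.

For a half-open dyadic cube $Q$ with centre $x_Q$ and side $l_Q$, put
\[
r_Q:=16\sqrt n\,l_Q,\qquad B_Q:=B(x_Q,r_Q),\qquad M_Q:=M(x_Q,r_Q).
\]
Then $Q\subset B(x_Q,r_Q/16)$, and $M_Q/4\le M(x,r_Q)\le4M_Q$ for $x\in Q$. A child $Q'$ of $Q$ satisfies $B_{Q'}\subset B_Q$ and $M_{Q'}\le8M_Q$. If $B_Q\Subset\Omega$ and $r_Q\le1$, Proposition~\ref{prp:G}-$(i)$ gives $G(B(x_Q,r_Q/2))\le CG(Q)$.

Let $S\ge2/\delta$, and let $Q_0$ be a dyadic cube with $B_{Q_0}\Subset\Omega$ and $S\e\le r_{Q_0}\le1$. Let $\cD$ be the finite family of the dyadic cubes $Q\subset Q_0$ with $r_Q\ge S\e$. On $Q_0$ we define the bounded function
\[
M^*(x):=\max\{M_Q\mid x\in Q\in\cD\}\le4M(x,0).
\]
For $t>t_0:=M_{Q_0}/\delta$, the set $\{M^*>t\}$ is the disjoint union of the maximal cubes $Q\in\cD$ with $M_Q>t$. None of them is $Q_0$, so each satisfies $t<M_Q\le8t$. Consider one such cube. If $\int_{B_Q}g\,dG\le\delta r_Qt\,G(Q)$, then \eqref{ball} and~\eqref{small} hold for $(x_Q,r_Q,8t)$, and \eqref{good} gives
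\[
G(Q\cap\{M^*>32Jt\})\le CJ^{-2}G(Q).
\]
Otherwise, $G(Q)\le(\delta r_Qt)^{-1}\int_{B_Q}g\,dG$. Adding up, we find
\[
G(\{M^*>32Jt\})\le\frac C{J^2}G(\{M^*>t\})+\sum_{Q\in\cD}\frac{{\bf 1}_{[M_Q/8,M_Q)}(t)}{\delta r_Qt}\int_{B_Q}g\,dG.
\]
We integrate in $t$ over $(t_0,\infty)$. The balls $B_Q$ of one generation have bounded overlap, and the sum of $r_Q^{-1}$ over the generations is at most $2/(S\e)$. Hence
\[
\frac1{32J}\int_{Q_0}M^*dG-t_0G(Q_0)\le\frac C{J^2}\int_{Q_0}M^*dG+\frac C{\delta S\e}\int_{B_{Q_0}}g\,dG.
\]
We now fix $J$ so large that $C/J^2\le1/(64J)$. This also fixes $\delta$, and we get
\[
\int_{Q_0}M^*dG\le CM_{Q_0}G(Q_0)+\frac C{S\e}\int_{B_{Q_0}}g\,dG.
\]
Each $x\in Q_0$ lies in a cube $Q\in\cD$ with $S\e\le r_Q<2S\e$. Proposition~\ref{prp:M}-$(iv)$ in $B(x,r_Q/2)$ gives $M(x,\e)\le CS^{1-\theta}M^*(x)$. Since $M_{Q_0}\le C\Lambda r_{Q_0}^{\theta-1}$, we conclude that
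\begin{equation}\label{local}
\int_{Q_0}\e M(x,\e)\,dG\le CS\,\e\Lambda\,r_{Q_0}^{\theta-1}G(Q_0)+CS^{-\theta}\int_{B_{Q_0}}g\,dG,
\end{equation}
with $C$ independent of $S$. The restriction $r_{Q_0}\ge S\e$ can be dropped here: if $r_{Q_0}<S\e$ and $r_{Q_0}\le1$, then $M(x,\e)\le\Lambda+N\e^{\theta-1}\le CS\Lambda r_{Q_0}^{\theta-1}$.

Finally, the maximal dyadic cubes $Q_0$ with $4r_{Q_0}\le d(x_{Q_0})$ form a Whitney partition of $\Omega$. They satisfy $3r_{Q_0}\le d\le10r_{Q_0}$ on $B_{Q_0}$, so the balls $B_{Q_0}$ are compactly contained in $\Omega$ and their overlap is bounded in terms of $n$. We sum~\eqref{local} over these cubes and choose $S$ so large that the coefficient of $\int_\Omega g\,dG$ is at most $\omega$.
\end{Proofc}

\begin{Proofc}{Proof of Proposition~\ref{prp:M}}
Point $(i)$ follows from the definition, from $o(x,s)\le Ns^\theta$, and from the inequalities $r'o(x,s)/s\le o(x,r)\le rM(x,r)$ for $r'\le s\le r$. For $(ii)$, note that $o(x',s)\le2o(x,(1+\kappa)s)$ when $s\ge r$.

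For $(iii)$, the function $\phi(z):=r^{-2}(w-P_x)(x+rz)$ solves $\cF(z,D^2\phi)=0$ in $B(0,1)$, where $\cF(z,X):=F_0(x+rz,D^2w(x)+X)$. We have $\cF(0,0)=0$ and, for $z,z'\in B(0,1)$,
\begin{align*}
|\cF(z,X)-\cF(z',X)|&\le C(1+|X|)\left(|z-z'|^\theta\wedge\Lambda r|z-z'|\right)\\
&\le C(\Lambda r+|X|)|z-z'|^\theta.
\end{align*}
So (R1) with $k=\Lambda r$ gives the first inequality. The second follows from $|w-P_x|\le r^2o(x,r)$ in $B(x,r)$.

For $(iv)$, let $\rho>s$. If $\rho\le r/2$, point $(iii)$ gives
\[
s\,o(x,\rho)/\rho\le Cs\rho^{\theta-1}r^{1-\theta}M(x,r)\le Cs^\theta r^{1-\theta}M(x,r).
\]
If $\rho>r/2$, then $o(x,\rho)/\rho\le M(x,r/2)\le2M(x,r)$. Since $\Lambda\le M(x,r)$ and $s\le s^\theta r^{1-\theta}$, the statement follows.
\end{Proofc}

\begin{Proofc}{Proof of Proposition~\ref{prp:G}}
Points $(i)$ and $(ii)$ are essentially contained in~\cite{FS}. We give the argument to show that (A2) suffices.

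Let $\pi(x):=(1-|x-z|^2/R^2)\vee0$ and $b:=\pi^q$ with $q\ge3$. Then $b\in C_c^2(\Omega)$ and
\[
\cL b-b\ge R^{-2}\pi^{q-2}\left[4\nu q(q-1)R^{-2}|x-z|^2-2q(n+1)K-1\right].
\]
For $q$ large in terms of $n,\nu,K,\kappa$, we obtain
\begin{equation}\label{barrier}
\cL b-b\ge R^{-2}b\quad\text{outside }B(z,\kappa R),\qquad\cL b-b\ge-C_\kappa R^{-2}\quad\text{everywhere}.
\end{equation}
Since $b\ge c_\kappa:=(3/4)^q$ in $B(z,R/2)$, point $(i)$ follows from (A2) with $\zeta=b$.

For $(iii)$, take convex functions $\Theta_j\in C^2(\R)$ vanishing on $(-\infty,0]$, with $0\le\Theta_j'\le1$ and $\Theta_j'\to1$ on $(0,\infty)$. The set $\{b>\phi\}$ is contained in $B(z,R)\setminus B(z,\kappa R)$, so $\zeta:=\Theta_j(b-\phi)$ is admissible in (A2). By convexity, the inequality $\Theta_j(s)\le s\Theta_j'(s)$ and~\eqref{barrier},
\[
\cL\zeta-\zeta\ge\Theta_j'(b-\phi)\,(\cL b-b-\cL\phi+\phi)\ge\Theta_j'(b-\phi)\,(R^{-2}b-m).
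\]
Integrating and letting $j\to\infty$, we get $\int_{\{b>\phi\}}b\,dG\le R^2\int_{B(z,R)}m\,dG$, which implies $(iii)$.

For $(ii)$, let $\varphi$ be smooth and positive on $\overline{B(z,R)}$. Let $\phi$ be the classical convex solution of $\det D^2\phi=\varphi^n$ in $B(z,R)$ with zero boundary values (see~\cite[Chapter 17]{GT}). Aleksandrov's estimate gives $\|\phi\|_\infty\le CR\|\varphi\|_{L^n(B(z,R))}$. Convexity gives $|D\phi|\le2\|\phi\|_\infty/R$ in $B(z,R/2)$, and $\tr(a_0D^2\phi)\ge n\nu\varphi$. Take a standard cutoff $\chi\in C_c^\infty(B(z,R/2))$ equal to $1$ in $B(z,R/4)$. Assumption (A2) with $\zeta=\chi(\phi+\|\phi\|_\infty)$ yields
\[
\int_{B(z,R/4)}\varphi\,dG\le CR^{-1}\|\varphi\|_{L^n(B(z,R))}\,G(B(z,R/2)).
\]
For compact $E$ we let $\varphi$ tend boundedly and pointwise to ${\bf 1}_E$. The general case follows from the inner regularity of $G$.
\end{Proofc}

\section{Optimal rate of convergence for the homogenization problem}\label{sect:rate}

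With $H$ given by~\eqref{H}, we study the problem
\begin{equation}\label{homog}
\lambda u^\e+H\left(x,\frac x\e,Du^\e,D^2u^\e\right)=0\quad\text{in }\Omega,\qquad u^\e=u_0\quad\text{on }\partial\Omega,
\end{equation}
under the following hypotheses.
\begin{itemize}
\item[(H1)] The coefficients $a,f,\ell$ are continuous on $\R^n\times\R^n\times A$, where $A$ is a compact metric space.
\item[(H2)] The matrix $a$ is symmetric and $a\ge\nu I$ for some $\nu>0$.
\item[(H3)] For some $\beta\in(0,1]$, each $\phi\in\{a,f,\ell\}$ is $\Z^n$-periodic in $y$ and satisfies
\[
|\phi|\le K,\qquad|\phi(x,y,\alpha)-\phi(x',y',\alpha)|\le L\left(|x-x'|^\beta+|y-y'|^\beta\right).
\]
\item[(H4)] Either $\Omega=\R^n$ and $\lambda=1$, with no boundary condition; or $\Omega$ is a bounded domain of class $C^{2,\gamma}$ for some $\gamma\in(0,1)$, $u_0\in C^{2,\gamma}(\overline\Omega)$ and $\lambda\in[0,1]$.
\end{itemize}
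The setting of~\cite[Theorem 3.1]{M14} is $\Omega=\R^n$ and $\beta=1$. We fix $\theta:=(\theta_0\wedge\beta\wedge\gamma)/2$, with $\gamma:=1$ if $\Omega=\R^n$. From now on, constants depend only on $n,\nu,K,L,\beta$ and, in the bounded case, on $\Omega$, $\gamma$ and $\|u_0\|_{C^{2,\gamma}(\overline\Omega)}$.

It is convenient to work with the concave operator $F:=-H$ and to write $F^\e[\phi](x):=F(x,x/\e,D\phi(x),D^2\phi(x))$. For $\xi=(x,p,X)$, the {\it cell problem} asks for a constant $\Fo(\xi)$ and a periodic function $v=v(\cdot;\xi)$ such that
\begin{equation}\label{cell}
F(x,y,p,X+D_y^2v)=\Fo(\xi)\quad\text{in }\R^n,\qquad v(0)=0.
\end{equation}
With $\Ho:=-\Fo$, the {\it effective problem} is
\begin{equation}\label{eff}
\lambda u+\Ho(x,Du,D^2u)=0\quad\text{in }\Omega,\qquad u=u_0\quad\text{on }\partial\Omega.
\end{equation}

We shall use Safonov's existence theorem~\cite{Sa88} in the following form. The case of the whole space follows from that of balls by exhaustion, (R1) and the maximum principle.
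\begin{itemize}
\item[(R3)] Let $\cF\in\cC_\theta(N,1)$. Suppose that $\Omega=\R^n$ and $\lambda\in(0,1]$, or that $\Omega,u_0,\lambda$ are as in the bounded case of (H4). Then the problem $\lambda\phi=\cF(x,D\phi,D^2\phi)$ in $\Omega$, $\phi=u_0$ on $\partial\Omega$, has a unique solution in $C^{2,\theta}(\overline\Omega)$. Its norm is bounded in terms of $n,\nu,K,N,\theta$, together with $\lambda$ in the first case and $\Omega,\|u_0\|_{C^{2,\gamma}}$ in the second.
\end{itemize}

The next two Lemmas record what we need about~\eqref{homog}--\eqref{eff}. For $\beta=1$, the first one is contained in~\cite{Ev92} and~\cite[Lemmas 3.1 and 3.3]{M14}. We include a short proof which covers every $\beta$.

\begin{Lemma}\label{lem:cell}
Problem~\eqref{cell} has a unique classical solution $(\Fo(\xi),v(\cdot;\xi))$. The operator $\Fo$ belongs to $\cC_\theta(C,1)$, and
\begin{gather}
|\Fo(\xi)|+\|v(\cdot;\xi)\|_{C^{2,\theta}(\R^n)}\le C(1+|p|+|X|),\label{cell1}\\
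\begin{split}
|\Fo(\xi)-\Fo(\xi')|&+\|v(\cdot;\xi)-v(\cdot;\xi')\|_\infty\\
&\le C\left(|p-p'|+|X-X'|+(1+|p|+|X|)|x-x'|^\beta\right).
\end{split}\label{cell2}
\end{gather}
\end{Lemma}

\begin{Proofc}{Proof of Lemma~\ref{lem:cell}}
A periodic function $q\in\cS(k)$ has oscillation at most $Ck$, by the Krylov--Safonov Harnack inequality~\cite[Theorem 4.3]{CC} applied to $q-\min q$.

Let $k:=1+|p|+|X|$. For $\mu\in(0,1)$, (R3) provides a solution of $\mu v_\mu=F(x,y,p,X+D^2v_\mu)$ in $\R^n$. It is periodic by uniqueness, and $|\mu v_\mu|\le Ck$ by the maximum principle. Hence $v_\mu\in\cS(Ck)$ and $|v_\mu-v_\mu(0)|\le Ck$. By (R1), $\|v_\mu-v_\mu(0)\|_{C^{2,\theta}}\le Ck$. Letting $\mu\to0$ along a subsequence, we obtain a solution of~\eqref{cell} satisfying~\eqref{cell1}.

If $\phi$ is periodic, of class $C^2$, and $F(x,y,p,X+D^2\phi)\ge c$ for all $y$, then evaluation at a maximum point of $\phi-v$ gives $\Fo(\xi)\ge c$. The same holds with the inequalities reversed. We take for $\phi$ a corrector, or a convex combination of two correctors. This shows that $\Fo(\xi)$ is unique, that $\Fo$ is elliptic, concave in $(p,X)$ and $K$-Lipschitz in $p$, and that it obeys~\eqref{cell2}. In particular $\Fo\in\cC_\theta(C,1)$. Subtracting the two cell problems, we then see that $v(\cdot;\xi)-v(\cdot;\xi')\in\cS(k')$, with $k'$ of the form of the right hand side of~\eqref{cell2}. The oscillation bound completes~\eqref{cell2} and, for $\xi=\xi'$, proves the uniqueness of $v$.
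\end{Proofc}

For $\e\in(0,1)$ we set
\[
\Lambda:=\e^{\beta-1},\qquad\text{so that}\qquad\e\Lambda=\e^\beta\quad\text{and}\quad s^\beta\le\Lambda(\e\vee s)\quad\forall s\ge0.
\]

\begin{Lemma}\label{lem:sol}
Problems~\eqref{homog} and~\eqref{eff} have unique solutions $u^\e,u\in C^{2,\theta}(\overline\Omega)$. Moreover, for each $\e\in(0,1)$ there is a function $w$ which satisfies (A1) with this $\Lambda$ and with $N\le C$, equals $u_0$ on $\partial\Omega$, and verifies
\begin{equation}\label{uw}
|w-u|+|\Fo(x,Dw,D^2w)-\lambda w|\le C\e^\beta\qquad\text{in }\Omega.
\end{equation}
\end{Lemma}

Being classical, $u^\e$ and $u$ are also the unique bounded continuous viscosity solutions. When $\beta=1$, one may simply take for $w$ an extension of $u$.

\begin{Proofc}{Proof of Lemma~\ref{lem:sol}}
The first assertion and the bound $\|u\|_{C^{2,\theta}}\le C$ follow from (R3). Let $\Fo_\e$ be the convolution of $\Fo$, in the variable $x$, with a standard mollifier of radius $\e$. Then $\Fo_\e\in\cC_\theta(C,1)$, and \eqref{cell2} gives
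\[
|\Fo_\e-\Fo|+\e|D_x\Fo_\e|\le C\e^\beta(1+|p|+|X|).
\]
Let $w$ solve~\eqref{eff} with $\Ho$ replaced by $-\Fo_\e$, and extend it to $\R^n$ with $\|w\|_{C^{2,\theta}(\R^n)}\le C$. Then (A1) holds with $F_0(x,X):=\Fo_\e(x,Dw(x),X)-\lambda w(x)$, and the second term in~\eqref{uw} is at most $C\e^\beta$.

There is a smooth function $\Psi$ with $0\le\Psi\le C$ on $\overline\Omega$ such that
\begin{equation}\label{Psi}
\lambda\Psi-\cP^+(D^2\Psi)-K|D\Psi|\ge1\qquad\text{in }\Omega.
\end{equation}
Indeed, one takes $\Psi=1$ if $\Omega=\R^n$. Otherwise one takes $\Psi=C-\exp(q(x_1-\min_{\overline\Omega}x_1))$, where $q>0$ and $\nu q^2-Kq\ge1$. Thus $w+C\e^\beta\Psi$ and $w-C\e^\beta\Psi$ are a supersolution and a subsolution of~\eqref{eff}, and $|w-u|\le C\e^\beta$ by comparison.
\end{Proofc}

We come to the main result of the paper.

\begin{Theorem}\label{thm:hom}
Assume (H1)--(H4). The solutions of~\eqref{homog} and~\eqref{eff} satisfy
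\[
\|u^\e-u\|_{L^\infty(\Omega)}\le C\e^\beta\qquad\forall\e\in(0,1).
\]
The constant $C$ depends only on $n,\nu,K,L,\beta$ and, if $\Omega$ is bounded, on $\Omega$, $\gamma$ and $\|u_0\|_{C^{2,\gamma}(\overline\Omega)}$. In particular, Lipschitz coefficients give $\|u^\e-u\|_{L^\infty(\Omega)}\le C\e$.
\end{Theorem}

\begin{Proofc}{Proof of Theorem~\ref{thm:hom}}
Fix $\e$, take $w$ from Lemma~\ref{lem:sol}, and define $M$ by~\eqref{M}. We abbreviate $[w](x):=(x,Dw(x),D^2w(x))$. Since $M\ge\Lambda\ge1$, for $r\ge\e$ and $x,x'\in\R^n$ we have
\begin{equation}\label{jet}
|x-x'|^\beta+|Dw(x)-Dw(x')|+|D^2w(x)-D^2w(x')|\le C(r\vee|x-x'|)M(x,r).
\end{equation}
The natural corrector $V(y):=v(y;[w](\e y))$ is only known to be H\"older continuous. We first replace it with a function of class $C^2$.

\begin{Lemma}\label{lem:U}
There is a function $W$ with $\|W\|_{C^{2,\theta}(\R^n)}\le C$ such that
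\begin{equation}\label{WV}
|W(x/\e)-V(x/\e)|\le C\e M(x,\e)\qquad\forall x\in\R^n.
\end{equation}
The function $U(x):=w(x)+\e^2W(x/\e)$ satisfies $\|U\|_{C^2(\R^n)}\le C$ and, for some constant $C_4>1$,
\begin{equation}\label{res}
|F^\e[U](x)-\lambda U(x)|\le C_4\,\e M(x,\e)\qquad\forall x\in\Omega.
\end{equation}
\end{Lemma}

\begin{Proofc}{Proof of Lemma~\ref{lem:U}}
Define
\[
\cF(y,X):=F\left(\e y,y,Dw(\e y),D^2w(\e y)+X\right)-\Fo([w](\e y))+V(y).
\]
By Lemma~\ref{lem:cell} and $\|w\|_{C^{2,\theta}}\le C$, this operator belongs to $\cC_\theta(C,1)$. So (R3) gives a solution of $W=\cF(y,D^2W)$ in $\R^n$ with $\|W\|_{C^{2,\theta}}\le C$.

Fix $x$, and put $y_0:=x/\e$, $v_0:=v(\cdot;[w](x))$ and $\mu:=\e M(x,\e)$. Let
\[
\rho(y):=\left(1+2nK+|y-y_0|^2\right)^{1/2},
\]
which satisfies $\cP^+(D^2\rho)\le nK/\rho\le\rho/2$. If $[w](\e y)$ is replaced by $[w](x)$ in the three terms of $\cF(y,D^2v_0)$, the result is $v_0(y)$, by~\eqref{cell}. Hence (H3), Lemma~\ref{lem:cell} and~\eqref{jet} with $r=\e$ give
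\[
|\cF(y,D^2v_0)-v_0|\le C\mu\rho\qquad\text{in }\R^n.
\]
It follows that both functions $Z=\pm(W-v_0)$ satisfy $Z\le\cP^+(D^2Z)+C\mu\rho$. As $Z$ is bounded, the supremum $m$ of $Z/\rho$ is attained if it is positive. At a point where it is attained, $D^2Z\le mD^2\rho$, so $m\rho\le m\rho/2+C\mu\rho$. Thus $m\le2C\mu$, and evaluation at $y_0$ proves~\eqref{WV}.

The equation for $W$ can be written as
\[
F(x,x/\e,Dw(x),D^2U(x))=\Fo([w](x))+(W-V)(x/\e).
\]
We have $|U-w|+|DU-Dw|\le C\e$ and $\e\le\e^\beta\le\e M(x,\e)$. Hence \eqref{res} follows from~\eqref{uw} and~\eqref{WV}.
\end{Proofc}

We continue the proof of Theorem~\ref{thm:hom} in three steps.

{\it Step 1: feedbacks and their Green measures.} By a {\it feedback} we mean a triple
\[
(a_0,f_0,\ell_0)(x)=\sum_j\chi_j(x)\,(a,f,\ell)(x,x/\e,\alpha_j),
\]
where $\alpha_j\in A$ and $\{\chi_j\}$ is a locally finite continuous partition of unity on $\R^n$. Let $\cL\phi:=\tr(a_0D^2\phi)+f_0\cdot D\phi$. Since $F$ is a minimum over $A$, the {\it loss}
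\begin{equation}\label{loss}
g_\phi:=\cL\phi+\ell_0-F^\e[\phi]
\end{equation}
is nonnegative for every function $\phi$ of class $C^2$. Given $\phi\in C^2(\overline\Omega)$, there is a feedback with $g_\phi\le\e$ on $\overline\Omega$. Indeed, a control attaining the minimum at one point attains it up to $\e$ in a neighbourhood, and it suffices to take a subordinate partition of unity.

Fix a feedback and a point $x_0\in\Omega$. The coefficients of $\cL$ are bounded and continuous, so the martingale problem for $\cL$ has a solution $(x_s)$ starting from $x_0$ (see~\cite[Chapter 6]{SV}). Let $\tau$ be its exit time from $\Omega$, and define
\[
G(E):=\E\int_0^\tau e^{-\lambda s}{\bf 1}_E(x_s)\,ds.
\]
Dynkin's formula for the function $\Psi$ of~\eqref{Psi}, applied up to the time $\tau\wedge T$ with $T\to\infty$, gives $G(\Omega)\le C$. If $\Omega$ is bounded, it also gives $\E\tau<\infty$, because $-\cL\Psi\ge1$. For $\phi\in C^2(\overline\Omega)$, bounded together with its derivatives, we therefore have
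\begin{equation}\label{dynkin}
\phi(x_0)=\E\left[e^{-\lambda\tau}\phi(x_\tau)\right]+\int_\Omega(\lambda\phi-\cL\phi)\,dG,
\end{equation}
where the expectation is absent if $\Omega=\R^n$. Since $\lambda\le1$, this implies (A2). We also claim that
\begin{equation}\label{bdry}
\int_\Omega d^{\,\theta-1}\,dG\le C.
\end{equation}
Only the bounded case needs a proof. Let $\chi$ be a smooth cutoff, equal to $1$ near $\partial\Omega$, whose support in $\overline\Omega$ lies in a boundary strip where $d$ is of class $C^2$ and $|Dd|=1$. The functions $\phi_j:=\chi\,(d+1/j)^{1+\theta}$ are uniformly bounded, and
\[
\cL\phi_j-\lambda\phi_j\ge\nu\theta\chi\,(d+1/j)^{\theta-1}-C.
\]
Inserting $\phi_j$ in~\eqref{dynkin} and letting $j\to\infty$, we obtain~\eqref{bdry}.

{\it Step 2: verification of (A3).} We take $g:=g_U$ and
\[
\psi_{e,h}(x):=\frac{U(x+he)+U(x-he)-2U(x)}{h^2}.
\]
The contribution of $w$ to $\psi_{e,h}(x)$ differs from $D^2w(x)e\cdot e$ by at most $4o(x,2h)\le8hM(x,h)$. Since $he/\e\in\Z^n$, periodicity gives
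\[
V((x\pm he)/\e)=v(x/\e;[w](x\pm he)).
\]
By~\eqref{cell2} and~\eqref{jet} with $r=h$, this value differs from $V(x/\e)$ by at most $ChM(x,h)$. Moreover, $\e M(z,\e)\le hM(z,h)\le6hM(x,h)$ for $|z-x|\le2h$. So \eqref{WV} yields
\[
|W((x\pm he)/\e)-W(x/\e)|\le ChM(x,h).
\]
As $\e^2/h^2\le1$, inequality~\eqref{A3a} follows.

Now let $B(x,2h)\Subset\Omega$. We use, in this order, the nonnegativity of~\eqref{loss} for $\phi=U(\cdot\pm he)$, hypothesis (H3) with $he/\e\in\Z^n$ and $\|U\|_{C^2}\le C$, and~\eqref{res}:
\begin{align*}
\cL[U(\cdot\pm he)](x)+\ell_0(x)&\ge F\left(x,x/\e,DU(x\pm he),D^2U(x\pm he)\right)\\
&\ge F^\e[U](x\pm he)-Ch^\beta\\
&\ge\lambda U(x)-C_4\,\e M(x\pm he,\e)-C\Lambda h.
\end{align*}
On the other hand, \eqref{loss} and~\eqref{res} give
\[
\cL U(x)+\ell_0(x)\le\lambda U(x)+g(x)+C_4\,\e M(x,\e).
\]
Adding the first inequality for both signs and subtracting twice the second, we get~\eqref{A3b}.

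Thus (A1)--(A3) hold with $N\le C$, uniformly with respect to $\e$, $x_0$ and the feedback. Theorem~\ref{thm:w} with $\omega=1/C_4$, together with~\eqref{res} and~\eqref{bdry}, gives
\begin{equation}\label{key}
\int_\Omega|F^\e[U]-\lambda U|\,dG\le C\e^\beta+\int_\Omega g_U\,dG.
\end{equation}

{\it Step 3: conclusion.} Since $\lambda u^\e=F^\e[u^\e]$, definition~\eqref{loss} gives
\[
(\lambda-\cL)(u^\e-U)=g_U-g_{u^\e}+\left(F^\e[U]-\lambda U\right)\qquad\text{in }\Omega.
\]
Also, $|u^\e-U|\le C\e^2$ on $\partial\Omega$. By~\eqref{dynkin}, \eqref{key} and $g_{u^\e}\ge0$, every feedback satisfies
\[
-C\e^\beta-\int_\Omega g_{u^\e}\,dG\ \le\ u^\e(x_0)-U(x_0)\ \le\ C\e^\beta+2\int_\Omega g_U\,dG.
\]
The middle term does not depend on the feedback. We use the left inequality with a feedback for which $g_{u^\e}\le\e$, and the right one with a feedback for which $g_U\le\e$. As $G(\Omega)\le C$, we obtain $|u^\e(x_0)-U(x_0)|\le C\e^\beta$. Finally, $|U-u|\le C\e^2+|w-u|\le C\e^\beta$ by~\eqref{uw}, and $x_0\in\Omega$ is arbitrary.
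\end{Proofc}

\begin{Remc}{Example}
We show that the exponent in Theorem~\ref{thm:hom} is optimal for each $\beta\in(0,1]$. (For $\beta=1$ and smooth coefficients, see~\cite{GTY}.) Take $\Omega=\R$, $a=1$, $f=0$ and $\ell(x,y)=\phi(x)\sin(2\pi y)$, where
\[
\phi(x):=j^{-\beta}\sin(2\pi jx)\quad\text{for }x\in[10j,10j+1],\ j=1,2,\dots,
\]
and $\phi:=0$ elsewhere. The function $\phi$ vanishes at the endpoints of these intervals, and its $\beta$-H\"older seminorm on each of them is at most $2\pi$. So (H1)--(H4) hold. Since $\ell$ has zero mean in $y$, the effective solution is $u=0$, whereas
\[
u^\e(x)=\frac12\int_\R e^{-|x-z|}\phi(z)\sin(2\pi z/\e)\,dz.
\]
Let $\e=1/k$ and $x=10k$, with $k\ge2$ an integer. The interval with $j=k$ contributes at least $k^{-\beta}/(4e)$. Because $j^{-\beta}\le(1+|j-k|)k^{-\beta}$, the other intervals contribute in absolute value at most
\[
k^{-\beta}\sum_{i\ge1}(1+i)e^{1-10i}\le10^{-3}k^{-\beta}.
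\]
Therefore
\[
\|u^\e-u\|_\infty\ge\frac{\e^\beta}{12}\qquad\text{for }\e=\frac12,\frac13,\dots
\]
\end{Remc}

\end{document}
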